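# A short proof of the functional limit theorem for the sine process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bufetov and Dymov proved that the time integral of the counting function of the sine process is asymptotically a random linear function plus an independent continuous Gaussian process. We give a short elementary proof. Gaussianity and independence both come from one integration by parts, whose error term is bounded by Parseval's identity.

## 1. Introduction

### The theorem

The sine process is the point process on $\mathbb R$ with correlation functions $\det[K(x_i,x_j)]$, where $K(x,y)=\frac{\sin(x-y)}{\pi(x-y)}$. Its intensity is $1/\pi$. Fix $0<\tau\le1$. For $N\ge2$ and $0\le t\le1$ put $\varepsilon=\pi/\sqrt{\ln N}$ and

$$
\xi^N_t=\varepsilon\big(\#_{[0,tN]}-\mathbf E\,\#_{[0,tN]}\big),\qquad
\eta^N=\frac1\tau\int_0^\tau\xi^N_s\,ds,\qquad
z^N_t=\frac1\varepsilon\Big(\int_0^t\xi^N_s\,ds-t\eta^N\Big),
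$$

where $\#_B$ is the number of points in $B$. For bounded compactly supported functions $\alpha,\beta$ define the logarithmic energy

$$
I(\alpha,\beta)=-\frac1{2\pi^2}\iint\ln|x-y|\,\alpha(x)\beta(y)\,dx\,dy,\qquad I(\alpha)=I(\alpha,\alpha).
$$

Set

$$
d_t=\tfrac t\tau\mathbf 1_{[0,\tau]}-\mathbf 1_{[0,t]},\qquad W(t,s)=I(d_t,d_s).
$$

**Theorem** (Bufetov–Dymov [5, Theorem 1.1]). *As $N\to\infty$, the pair $(\eta^N,z^N)$ converges in distribution in $\mathbb R\times C([0,1],\mathbb R)$ to $(\eta,z)$. Here $\eta$ and $z$ are independent, $\eta\sim\mathcal N(0,1/2)$, and $z$ is a centred continuous Gaussian process with $\mathbf E z_tz_s=W(t,s)$.*

This is the same $W$ as in [5]. The kernel used there has two extra terms, each depending on only one variable, and they contribute nothing because $\int d_t=0$. Integrating by parts in $x$ and in $y$ gives the closed form of [5]:

$$
W(t,s)=\iint\frac{(x-y)^2\ln|x-y|}{4\pi^2}\,\mu_t(dx)\,\mu_s(dy),\qquad
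\mu_t=\delta_t-\big(1-\tfrac t\tau\big)\delta_0-\tfrac t\tau\delta_\tau .
$$

### Previous work

The variable $\eta^N$ is a normalised linear statistic of growing variance. Central limit theorems for such statistics go back to Costin and Lebowitz [6] and Soshnikov [14]. Each $z^N_t$ is a linear statistic of bounded variance, the harder case treated by Spohn [16] and Soshnikov [15].

Bufetov and Dymov prove a joint central limit theorem for the two types. Their proof uses trace formulas for mixed cumulants, commutator estimates, a division into four cases, a smoothing argument and the Main Combinatorial Lemma of [15]. I know of no other proof of their theorem in the literature.

There are three other main approaches to statistics of bounded variance.

* **Operator identities.** The Wiener–Hopf form of the Borodin–Okounkov–Geronimo–Case formula (Basor and Chen [1], Bufetov [3]) gives a quantitative central limit theorem [4].
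* **Symmetric functions.** For random unitary matrices, Diaconis and Evans [7] treat bounded and growing variance together, using exact moment identities from character theory. Gorbunov [9] obtains an estimate for $H^1$ test functions from a Gessel-type expansion in Jack polynomials, and passes it to the sine process.
* **Loop equations and transport.** Johansson's method [10, 11] was applied to all Sine$_\beta$ processes by Lambert [12] and Leblé [13]. They use rigidity or discrepancy estimates, and test functions of class $C^{3+\alpha}$ and $C^4$ respectively.

### What is new

The contribution is the proof, which has two new steps.

1. We expand the error term of the loop equation in an explicit orthonormal system. Bounding it then comes down to the fact that a point of an interval is within half the length of the interval from its midpoint; see (8). This works directly for Lipschitz test functions.
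2. We remove the one jump of the relevant test function by a ramp of length one. A single scalar inequality then gives both Gaussian limits and their independence. It also gives the rate $O((\ln N)^{-1/2})$ for the joint characteristic functions.

The exact formulas of [3, 9] also yield inequalities that could be used in the second step, but the difficulty then lies in those formulas. The proof below needs no cumulants, combinatorial identities, operator factorisations, symmetric functions or rigidity estimates. It assumes no earlier central limit theorem or variance asymptotics.

Several ideas are borrowed. Integration by parts along the conjugate function is Johansson's. The differential equation for the characteristic function is the Stein–Tikhomirov method [17]. The intuition behind (8) is Tomonaga's [18]: low-energy excitations of one-dimensional fermions move at the Fermi velocity. Discarding a rough part of small variance appears in [7], and passing an inequality from the circle to the line appears in [9].

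Besides basic Fourier analysis and weak convergence, we use two textbook facts.

**(A)** (Gaudin, Dyson; see [8].) If $e_1,\dots,e_n$ are orthonormal functions, then $|\det[e_i(x_j)]|^2/n!$ is a probability density. The correlation functions of $n$ points with this density are $\det[K_n(y_i,y_j)]$, where $K_n(x,y)=\sum_i e_i(x)\overline{e_i(y)}$.

**(B)** (Kolmogorov; see [2, Theorem 12.3].) A family of continuous processes on $[0,1]$ is tight in $C([0,1],\mathbb R)$ if all its members satisfy $z_0=0$ and $\mathbf E(z_t-z_s)^2\le C|t-s|^{3/2}$ with the same $C$.

## 2. A normal approximation inequality

All test functions are real, and $\|\cdot\|$ is the $L^2$ norm with respect to Lebesgue measure. Write

$$
X(h)=\sum_x h(x)-\frac1\pi\int h,
$$

where the sum runs over the points of the process.

**Proposition.** *If $h$ is bounded, measurable and compactly supported, then*

$$
\mathbf E X(h)^2\le\|h\|^2. \tag{1}
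$$

*If moreover $h$ is Lipschitz, then*

$$
\mathbf E X(h)^2\le I(h'), \tag{2}
$$

$$
\big|\mathbf E e^{iX(h)}-e^{-I(h')/2}\big|\le\|h'\|\,\Big(1+\big\||x|^{1/2}h'\big\|\Big). \tag{3}
$$

**Proof.** We work with $n$ points on a circle and let $n\to\infty$ with $h$ fixed.

**Step 1: the circle.** Let $n$ be odd and so large that $\operatorname{supp}h\subset(-\pi n/2,\pi n/2)$. Regard $h$ as a function on $\mathbb T=\mathbb R/\pi n\mathbb Z$. The functions $e_k(x)=(\pi n)^{-1/2}e^{ikx}$, $k\in\frac2n\mathbb Z$, form an orthonormal basis of $L^2(\mathbb T)$. We write Fourier series as $u=\sum_k u_ke^{ikx}$, so that $\|u\|^2=\pi n\sum_k|u_k|^2$.

Throughout, $k$ ranges over all frequencies, $p$ over the $n$ frequencies with $|p|<1$, and $q$ over the remaining ones, which satisfy $|q|>1$. Let

$$
\Psi(x_1,\dots,x_n)=\frac1{\sqrt{n!}}\det[e_p(x_j)]_{p,j},
$$

and let $\mathbf E_n$ be expectation for the density $|\Psi|^2$ on $\mathbb T^n$. This is the circular unitary ensemble. By (A), its kernel is

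$$
K_n(x,y)=\frac{\sin(x-y)}{\pi n\sin((x-y)/n)},
$$

which tends to $K$ locally uniformly. For $\zeta\in\mathbb C$, the definition of correlation functions gives

$$
\mathbf E_n\prod_j e^{\zeta h(x_j)}=\sum_{m\ge0}\frac1{m!}\int\prod_{i=1}^m\big(e^{\zeta h(y_i)}-1\big)\,\det[K_n(y_i,y_j)]_{i,j\le m}\,dy,
$$

and the same holds for the sine process with kernel $K$. The determinants lie in $[0,\pi^{-m}]$ by Hadamard's inequality. Dominated convergence shows that $\mathbf E_ne^{\zeta X(h)}\to\mathbf Ee^{\zeta X(h)}$ locally uniformly in $\zeta$. In particular, the characteristic function and the variance of $X(h)$ converge.

**Step 2: variances.** Let $\Psi_{pq}$ be $\Psi$ with the row $e_p$ replaced by $e_q$. The $\Psi_{pq}$ are orthonormal in $L^2(\mathbb T^n)$, since they are normalised determinants built from different sets of frequencies.

Let $A$ be a linear operator with $Ae_p=\sum_kA_{kp}e_k\in L^2(\mathbb T)$, and let $A_j$ denote $A$ acting in the variable $x_j$. Expanding the determinant shows that $\sum_jA_j\Psi$ is the sum over $p$ of $\Psi$ with the row $e_p$ replaced by $Ae_p$. A determinant with a repeated row vanishes, so

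$$
\sum_jA_j\Psi=\Big(\sum_pA_{pp}\Big)\Psi+\sum_{p,q}A_{qp}\Psi_{pq}. \tag{4}
$$

Take $A$ to be multiplication by a real function $u\in L^2(\mathbb T)$. Then $A_{kp}=u_{k-p}$ and $\sum_pA_{pp}=\frac1\pi\int u$, so

$$
X(u)\Psi=\sum_{p,q}u_{q-p}\Psi_{pq}. \tag{5}
$$

Exactly $n\min(|k|/2,1)$ pairs $(p,q)$ have $q-p=k$. Hence

$$
\mathbf E_nX(u)^2=\sum_{p,q}|u_{q-p}|^2=n\sum_k\min\big(\tfrac{|k|}2,1\big)|u_k|^2\le\|u\|^2. \tag{6}
$$

Taking $u=h$ and letting $n\to\infty$ proves (1).

From now on $h$ is Lipschitz. By (6),

$$
\mathbf E_nX(h)^2\le\sigma_n^2:=\frac n2\sum_k|k|\,|h_k|^2.
$$

The classical Fourier series $-\ln|2\sin(x/n)|=\sum_{k\ne0}\frac{e^{ikx}}{n|k|}$ gives

$$
\sigma_n^2=-\frac1{2\pi^2}\iint\ln\Big|n\sin\frac{x-y}n\Big|\,h'(x)h'(y)\,dx\,dy\ \longrightarrow\ I(h'). \tag{7}
$$

Here we used $\int h'=0$ to replace the factor $2$ inside the logarithm by $n$. The limit holds because $\ln|n\sin(x/n)|-\ln|x|\to0$ locally uniformly. This proves (2).

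**Step 3: the key estimate.** Let $v$ be the conjugate function of $h$ on $\mathbb T$ that vanishes at the origin. That is, $v_k=-i\operatorname{sgn}(k)h_k$ for $k\ne0$, and $v_0$ is chosen so that $v(0)=0$. Then $v$ is real and absolutely continuous, and $\|v'\|=\|h'\|$.

Apply (4) to the operator

$$
A=v\frac d{dx}+\frac{v'}2,\qquad\text{for which}\qquad A_{kp}=i\,\frac{k+p}2\,v_{k-p}.
$$

We have $\sum_pA_{pp}=iv_0\sum_pp=0$. Both $q+p$ and $q-p$ have the sign of $q$, so $A_{qp}=\frac{|q+p|}2h_{q-p}$. Subtracting (5), we obtain

$$
R:=\sum_jA_j\Psi-X(h)\Psi=\sum_{p,q}\Big(\frac{|q+p|}2-1\Big)h_{q-p}\Psi_{pq}.
$$

One of the points $\pm1$ lies between $p$ and $q$, hence within $|q-p|/2$ of their midpoint. Therefore $\big|\frac{|q+p|}2-1\big|\le\frac{|q-p|}2$. By orthonormality and (6) with $u=h'$,

$$
\|R\|^2\le\frac14\sum_{p,q}\big|(q-p)h_{q-p}\big|^2=\frac14\,\mathbf E_nX(h')^2\le\|h'\|^2. \tag{8}
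$$

**Step 4: integration by parts.** Write $X=X(h)$, $F(\lambda)=\mathbf E_ne^{i\lambda X}$ and $w=-\frac12vh'$. Parseval's identity gives $\frac1\pi\int w=\sigma_n^2$. The Cauchy–Schwarz inequality gives $|v(x)|\le|x|^{1/2}\|h'\|$. Thus

$$
\sum_jw(x_j)=\sigma_n^2+X(w),\qquad \|w\|\le\|h'\|\,\big\||x|^{1/2}h'\big\|. \tag{9}
$$

By the product rule and the definition of $R$,

$$
\frac12\sum_j\frac{\partial}{\partial x_j}\Big(v(x_j)|\Psi|^2\Big)=\operatorname{Re}\Big(\overline\Psi\sum_jA_j\Psi\Big)=X|\Psi|^2+\operatorname{Re}\big(\overline\Psi R\big).
$$

Multiply by $e^{i\lambda X}$ and integrate over $\mathbb T^n$. On the left we may integrate by parts, because all factors are periodic and absolutely continuous in each variable. Since $\partial X/\partial x_j=h'(x_j)$, the result is

$$
i\lambda\,\mathbf E_n\Big[\big(\sigma_n^2+X(w)\big)e^{i\lambda X}\Big]=-iF'(\lambda)+\int_{\mathbb T^n}e^{i\lambda X}\operatorname{Re}\big(\overline\Psi R\big).
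$$

Recall that $\|\Psi\|=1$. For $0\le\lambda\le1$, Cauchy–Schwarz together with (6), (8) and (9) gives

$$
\big|F'(\lambda)+\lambda\sigma_n^2F(\lambda)\big|\le\|R\|+\|w\|\le\|h'\|\Big(1+\big\||x|^{1/2}h'\big\|\Big).
$$

The same bound holds for $|F(1)-e^{-\sigma_n^2/2}|$, because

$$
F(1)-e^{-\sigma_n^2/2}=\int_0^1e^{-\sigma_n^2(1-\lambda^2)/2}\big(F'(\lambda)+\lambda\sigma_n^2F(\lambda)\big)\,d\lambda .
$$

Letting $n\to\infty$ and using Step 1 and (7) proves (3). ∎

## 3. Proof of the theorem

Put

$$
f(x)=\Big(1-\frac x\tau\Big)\mathbf 1_{[0,\tau]}(x),\qquad g_t(x)=(t-x)\mathbf 1_{[0,t]}(x)-tf(x).
$$

Since $\int_0^t\mathbf 1_{[0,s]}(x)\,ds=(t-x)\mathbf 1_{[0,t]}(x)$, we have

$$
\eta^N=\varepsilon X\big(f(\cdot/N)\big),\qquad z_t^N=X\big(g_t(\cdot/N)\big).
$$

The function $g_t$ is Lipschitz, with $g_t'=d_t$. The function $f$ has a single jump, of height $1$, at the origin.

We need three elementary properties of $I$.

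1. If $\int\alpha=0$, then $I\big(N^{-1}\alpha(\cdot/N)\big)=I(\alpha)$, by a change of variables.
2. If $\alpha$ and $\beta$ are supported in $[-1,1]$, then $|I(\alpha,\beta)|\le C\|\alpha\|_{L^1}\|\beta\|_{L^\infty}$, because the logarithm is locally integrable.
3. For an interval $J\subset[-1,1]$ of length $\ell>0$, put $\rho_J=\ell^{-1}\mathbf 1_J-\tau^{-1}\mathbf 1_{[0,\tau]}$. Then, uniformly in $J$,

$$
I(\rho_J)=\frac{\ln(1/\ell)}{2\pi^2}+O(1). \tag{10}
$$

To see (10), note that scaling gives $I(\ell^{-1}\mathbf 1_J)=\frac{\ln(1/\ell)}{2\pi^2}+I(\mathbf 1_{[0,1]})$. The other terms of $I(\rho_J)$ are bounded by property 2.

**Finite-dimensional distributions.** Fix $a,b_1,\dots,b_m\in\mathbb R$ and $t_1,\dots,t_m\in[0,1]$. Implied constants may depend on these and on $\tau$. We have

$$
a\eta^N+\sum_jb_jz^N_{t_j}=X(H),\qquad H=\Big(a\varepsilon f+\sum_jb_jg_{t_j}\Big)(\cdot/N).
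$$

Remove the jump of $H$ by adding a ramp:

$$
r(x)=a\varepsilon(1+x)\mathbf 1_{[-1,0)}(x),\qquad h=H+r.
$$

By (1),

$$
\big|\mathbf Ee^{iX(H)}-\mathbf Ee^{iX(h)}\big|\le\mathbf E|X(r)|\le\|r\|=O(\varepsilon). \tag{11}
$$

The function $h$ is Lipschitz and compactly supported. Its derivative equals $a\varepsilon$ on $(-1,0)$, is $O(1/N)$ on $(0,N)$, and vanishes elsewhere. Hence

$$
\|h'\|^2=O(\varepsilon^2+1/N)=O(\varepsilon^2),\qquad \int|x|\,h'(x)^2\,dx=O(1),
$$

and the right side of (3) is $O(\varepsilon)$.

Moreover $h'=N^{-1}\alpha(\cdot/N)$, where $\alpha=a\varepsilon\rho_{[-1/N,0]}+\sum_jb_jd_{t_j}$. By properties 1–3 and $\varepsilon^2\ln N=\pi^2$,

$$
\begin{aligned}
I(h')&=a^2\varepsilon^2I\big(\rho_{[-1/N,0]}\big)+2a\varepsilon\sum_jb_jI\big(\rho_{[-1/N,0]},d_{t_j}\big)+\sum_{j,l}b_jb_lW(t_j,t_l)\\
&=\frac{a^2}2+\sum_{j,l}b_jb_lW(t_j,t_l)+O(\varepsilon).
\end{aligned}
$$

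Combining this with (3) and (11) gives

$$
\mathbf E\exp\Big(ia\eta^N+i\sum_jb_jz^N_{t_j}\Big)=\exp\Big(-\frac{a^2}4-\frac12\sum_{j,l}b_jb_lW(t_j,t_l)\Big)+O\Big(\frac1{\sqrt{\ln N}}\Big). \tag{12}
$$

By Lévy's continuity theorem, the finite-dimensional distributions converge to the stated Gaussian ones. The limit in (12) is a function of $a$ times a function of $(b_j)$, which gives the independence.

**Tightness.** The paths of $z^N$ are continuous and $z^N_0=0$. For $0\le s<t\le1$ we have $d_t-d_s=-(t-s)\rho_{[s,t]}$ almost everywhere. By (2), property 1 and (10),

$$
\mathbf E\big(z^N_t-z^N_s\big)^2\le(t-s)^2I\big(\rho_{[s,t]}\big)\le C(t-s)^2\Big(1+\ln\frac1{t-s}\Big)\le C'(t-s)^{3/2}, \tag{13}
$$

with constants depending only on $\tau$. By (B), the laws of $z^N$ are tight. Since $\eta^N$ converges in distribution, the laws of $(\eta^N,z^N)$ are tight in $\mathbb R\times C([0,1],\mathbb R)$ along any sequence $N\to\infty$. By (12), every limit point has the law stated in the theorem. ∎

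## 4. Ergodic integrals

The functional limit theorem for ergodic integrals [5, Theorem 1.9(3)] follows from the same estimates.

**Corollary.** *Let $\varphi$ be bounded, measurable and compactly supported, with $\int\varphi=1$. The theorem and the rate (12) remain true if $\xi^N_t$ is replaced by $\varepsilon X(\varphi*\mathbf 1_{[0,tN]})$.*

**Proof.** The test functions representing $\eta^N$ and $z_t^N$ are now convolved with $\varphi$. Let $H$, $h$ and $r$ be as in Section 3. Since $\|h(\cdot-y)-h\|\le|y|\,\|h'\|$,

$$
\|\varphi*H-h\|\le\|\varphi*h-h\|+\|\varphi*r\|\le C\big(\|h'\|+\|r\|\big)=O(\varepsilon).
$$

By (1), $\mathbf Ee^{iX(\varphi*H)}=\mathbf Ee^{iX(h)}+O(\varepsilon)$, and (12) follows as before.

For any test function $u$ we have $X(\varphi*u)=\int\varphi(y)X\big(u(\cdot-y)\big)\,dy$. Stationarity and Minkowski's inequality give $\mathbf EX(\varphi*u)^2\le\|\varphi\|_{L^1}^2\,\mathbf EX(u)^2$. So the final bound in (13) holds with a larger constant, and tightness follows. ∎

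## References

1. E. Basor, Y. Chen, *A note on Wiener–Hopf determinants and the Borodin–Okounkov identity*, Integral Equations Operator Theory 45 (2003), 301–308.
2. P. Billingsley, *Convergence of Probability Measures*, Wiley, 1968.
3. A. I. Bufetov, *The expectation of a multiplicative functional under the sine-process*, Funct. Anal. Appl. 58 (2024), 120–128.
4. A. I. Bufetov, *The speed of convergence under the Kolmogorov–Smirnov metric in the Soshnikov central limit theorem for the sine process*, Funct. Anal. Appl. 59 (2025), 114–118.
5. A. I. Bufetov, A. V. Dymov, *A functional limit theorem for the sine-process*, arXiv:1701.00111.
6. O. Costin, J. L. Lebowitz, *Gaussian fluctuation in random matrices*, Phys. Rev. Lett. 75 (1995), 69–72.
7. P. Diaconis, S. N. Evans, *Linear functionals of eigenvalues of random matrices*, Trans. Amer. Math. Soc. 353 (2001), 2615–2633.
8. P. J. Forrester, *Log-Gases and Random Matrices*, Princeton University Press, 2010, Chapter 5.
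9. S. M. Gorbunov, *Gessel-type expansion for the circular β-ensemble and central limit theorem for the sine-β process for β ≤ 2*, arXiv:2510.15172.
10. K. Johansson, *On Szegő's asymptotic formula for Toeplitz determinants and generalizations*, Bull. Sci. Math. 112 (1988), 257–304.
11. K. Johansson, *On fluctuations of eigenvalues of random Hermitian matrices*, Duke Math. J. 91 (1998), 151–204.
12. G. Lambert, *Mesoscopic central limit theorem for the circular β-ensembles and applications*, arXiv:1902.06611.
13. T. Leblé, *CLT for fluctuations of linear statistics in the Sine-beta process*, Int. Math. Res. Not. 2021, no. 8, 5676–5756.
14. A. Soshnikov, *Gaussian fluctuation for the number of particles in Airy, Bessel, sine, and other determinantal random point fields*, J. Stat. Phys. 100 (2000), 491–522.
15. A. Soshnikov, *The central limit theorem for local linear statistics in classical compact groups and related combinatorial identities*, Ann. Probab. 28 (2000), 1353–1370.
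16. H. Spohn, *Interacting Brownian particles: a study of Dyson's model*, in Hydrodynamic Behavior and Interacting Particle Systems, Springer, 1987.
17. A. N. Tikhomirov, *On the convergence rate in the central limit theorem for weakly dependent random variables*, Theory Probab. Appl. 25 (1980), 790–809.
18. S. Tomonaga, *Remarks on Bloch's method of sound waves applied to many-fermion problems*, Progr. Theoret. Phys. 5 (1950), 544–569.
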